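\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Pcirc}{(P$_{\rm circ}$)}
\newcommand{\Pgen}{(P$_{\rm gen}$)}
\newcommand{\Psupp}{(P$_{\rm supp}$)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Constraint Satisfaction and Reducts of Vector Spaces over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduct of an infinite vector space is a finite set of relations, each a Boolean combination of homogeneous linear equations. Reducts describe problems about bit vectors of unbounded length and about incidence in affine and projective spaces. Over the two-element field, a partial complexity classification of their constraint satisfaction problems (CSPs) was given by Bossi\`ere in 2015. We prove that, over every finite field, the CSP of every reduct is in P or NP-complete. The algorithm extends the affine consistency method of Jonsson and Thapper by a Boolean CSP that records which variables are zero. Dichotomies for reducts of infinite affine and projective spaces over finite fields follow.
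\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite field and let $V$ be a vector space over $K$ of countably infinite dimension. We call a relation $R\subseteq V^n$ \emph{definable} if it is a Boolean combination of homogeneous linear equations over $K$. Equivalently, $R$ is first-order definable from addition and scalar multiplication; equivalently again, $R$ is invariant under $\GL(V)$. A finite set $\Gamma$ of definable relations is a \emph{reduct} of $V$. In the \emph{constraint satisfaction problem} CSP$(\Gamma)$, one has to decide whether a given finite set of constraints from $\Gamma$ has a solution. For $K=\mathbb F_2$, these are problems about bit vectors of unbounded length, or about sets under symmetric difference. All of them are in NP, since a solution with $n$ variables lies in a subspace of dimension $n$.

CSPs over infinite domains have no complexity dichotomy in general, and one looks for structural conditions that guarantee one. The best known candidate is the Bodirsky--Pinsker conjecture on reducts of finitely bounded homogeneous structures~\cite{BPP}. Another line of work imposes model-theoretic tameness. Being $\omega$-categorical and stable is not enough~\cite{BBHS}, but it is enough to be $\omega$-categorical and \emph{monadically stable}, that is, to remain stable when arbitrary unary predicates are added.

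\begin{theorem}[Bulatov~\cite{Bulatov}, Zhuk~\cite{Zhuk}, Bodor~{\cite[Theorem~5.0.1]{Bodor}}]\label{thm:known}
Let $\Delta$ be a structure with finitely many relations that is finite, or $\omega$-categorical and monadically stable. Then CSP$(\Delta)$ is in P or NP-complete.
\end{theorem}

Vector spaces over finite fields are a basic case that neither approach covers. They are not monadically stable, and they are not reducts of any homogeneous structure with finitely many relations~\cite{Macpherson}. On the other hand, their affine and projective geometries are, together with pure sets, the building blocks of all $\omega$-stable $\omega$-categorical structures~\cite{CHL}.

The classification of their CSPs was taken up in the thesis of Bossi\`ere~\cite{Bossiere} for $K=\mathbb F_2$. Using Ramsey theory, it establishes a dichotomy for ``nearly every'' reduct and leaves the classification incomplete. We are not aware of a classification over any other finite field. Related results cover the reducts of a pure set~\cite{BK}, first-order expansions of addition over the rationals~\cite{BJO}, and equations with disequations over $\omega$-categorical abelian groups~\cite{BQ}. We settle the problem for all finite fields.

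\begin{theorem}\label{thm:main}
Let $\Gamma$ be a reduct of the countably infinite vector space over a finite field. Then CSP$(\Gamma)$ is in P or NP-complete.
\end{theorem}

Our starting point is the \emph{affine consistency} algorithm of Jonsson and Thapper~\cite{JT} for semilinear constraints over the rationals. It keeps a subspace that contains all solutions, intersects it with one constraint at a time, and replaces the result by its affine hull. It is complete when sufficiently general points of the final subspace satisfy all constraints.

Two difficulties arise in our setting. First, $\Gamma$ need not contain addition, and the linear structure that governs its CSP may live over a subfield of $K$. We recover this structure from the core of $\Gamma$. Either the core falls under Theorem~\ref{thm:known}, or the problem is NP-hard, or the core is a vector space or an affine space, with or without a zero element. Second, the zero element need not behave like a vector. A tractable language may, for example, impose parity conditions on which variables vanish, and then no solution is a general point of the hull. We therefore run affine consistency on a relaxation, feed the result back into the constraints, and finish with a Boolean CSP. The proof uses no Ramsey theory.

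Section~\ref{sec:prelim} introduces cores and their geometry. The algorithms are in Section~\ref{sec:tract} and the hardness results in Section~\ref{sec:hard}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and describes the tractable languages that are not covered by Theorem~\ref{thm:known}. Section~\ref{sec:spaces} treats affine and projective spaces, and Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constraint satisfaction problems}

A \emph{constraint language} $\Gamma$ is a finite set of relations over a countable domain, viewed as a relational structure. A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas. We write $\langle\Gamma\rangle$ for the set of relations that are pp-definable in $\Gamma$, including the empty ones.

\medskip
\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Problem:} CSP$(\Gamma)$.

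{\bf Input:} A conjunction $\Phi$ of atomic formulas over $\Gamma$.

{\bf Output:} Whether some assignment to the variables satisfies $\Phi$.}}
\end{center}
\medskip

If $\Gamma'\subseteq\langle\Gamma\rangle$ is finite, then CSP$(\Gamma')$ reduces to CSP$(\Gamma)$ in polynomial time. A \emph{polymorphism} is a homomorphism $\Gamma^m\to\Gamma$. An \emph{orbit} is an orbit of tuples under the automorphism group, and $a\equiv b$ means that $a$ and $b$ lie in the same orbit. Orbits \emph{over} a set $B$ refer to the automorphisms that fix $B$ pointwise. An infinite language is \emph{$\omega$-categorical} if it has finitely many orbits of $n$-tuples for each $n$. Every reduct of $V$ has this property.

\begin{theorem}[Bodirsky and Ne\v{s}et\v{r}il~\cite{BN}, Bodirsky~\cite{Cores}]\label{thm:cores}
Let $\Gamma$ be $\omega$-categorical.
\begin{enumerate}
\item A relation is in $\langle\Gamma\rangle$ if and only if it is preserved by all polymorphisms of $\Gamma$.
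\item $\Gamma$ is homomorphically equivalent to a finite or $\omega$-categorical language $\Delta$ in which every orbit is pp-definable.
\item Adding finitely many relations $\{c\}$ to $\Delta$ does not change the complexity of CSP$(\Delta)$, up to polynomial-time reductions.
\end{enumerate}
\end{theorem}

We call $\Delta$ the \emph{core} of $\Gamma$ (it is the model-complete core). The two languages have the same CSP, and polymorphisms of $\Delta$ preserve all orbits.

\subsection{The core of a reduct}\label{sec:geom}

For a tuple of vectors $t$ and a tuple of scalars $\lambda$, put $\lambda\cdot t=\sum_j\lambda_jt_j$ and $\Eq(t)=\{\lambda\mid\lambda\cdot t=0\}$. We call the elements of $\Eq(t)$ the \emph{equations} of $t$. Two tuples over $V$ have the same equations if and only if an element of $\GL(V)$ maps one to the other.

Let $\Gamma$ be a reduct of $V$ with an infinite core $\Delta$ over the domain $D$. Fix homomorphisms $h\colon\Gamma\to\Delta$ and $i\colon\Delta\to\Gamma$. Since $h\circ i$ preserves orbits, $i$ is injective. We therefore assume that $D\subseteq V$ and that $i$ is the inclusion. The symbol $\equiv$ refers to $\Delta$. For finite $A\subseteq D$, the \emph{algebraic closure} $\acl(A)$ is the union of the finite orbits of elements over $A$. For infinite $A$, it is the union of the closures of the finite subsets.

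\begin{lemma}\label{lem:trace}
If $a\in D^n$ and $x\in V^n$ have the same equations, then $h(x)\equiv a$. Moreover, $\acl(A)\subseteq\spn(A)$ for all $A\subseteq D$, and $\Delta$ is strongly minimal.
\end{lemma}

\begin{proof}
A pp-formula that defines the orbit of $a$ holds of $a$ in $\Gamma$. It therefore holds of $x$ in $\Gamma$, and of $h(x)$ in $\Delta$. In particular, if $a,b\in D^n$ have the same equations, then $a\equiv h(b)\equiv b$. For finite $A$, the cofinite set $D\setminus\spn(A)$ thus lies in a single orbit over $A$. This gives the other two claims.
\end{proof}

We use the following standard properties of strongly minimal $\omega$-categorical structures; see~\cite[Section~6.1]{Marker}. The operator $\acl$ has the exchange property, and finite sets have finite closures. Call a tuple \emph{free over $B$} if no entry lies in the closure of $B$ and the preceding entries, and \emph{free} if this holds for $B=\varnothing$. This does not depend on the order of the entries. For finite $B$, the $n$-tuples that are free over $B$ form one orbit over $B$. Finally, an infinite algebraically closed set is an elementary substructure, and so is isomorphic to $\Delta$.

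By Lemma~\ref{lem:trace}, linearly independent tuples over $D$ are free, and $h$ maps linearly independent tuples over $V$ to free tuples. Let $O=D\setminus\acl(\varnothing)$. Either $D=O$, or $\acl(\varnothing)=\{0\}$ and $h(0)=0$.

A \emph{circuit} is a tuple that is not free, but all of whose proper subtuples are free. It is \emph{long} if it has at least three entries. The core is \emph{trivial} if it has no long circuit. For non-trivial cores we consider the following property.

\begin{itemize}
\item[\Pcirc] No two long circuits in the same orbit differ in exactly one entry.
\end{itemize}

Let $P$ be the orbit of a long circuit of length $n$. It contains tuples $c$ whose first $n-1$ entries are linearly independent. Each entry of such a $c$ lies in the span of the others, so $\Eq(c)=K\lambda$ for a vector $\lambda$ without zero entries. We call $\lambda$ an \emph{equation of $P$}. By Lemma~\ref{lem:trace}, $h(x)\in P$ whenever $\Eq(x)=K\lambda$.

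\subsection{Standard cores}

Let $W$ be a vector space of countably infinite dimension over a finite field $k$. Let $U$ be either $W\setminus\{0\}$ or a hyperplane $\{w\mid\sigma(w)=1\}$, where $\sigma$ is a non-zero linear form. In the second case we say that $U$ is \emph{affine}. In both cases, $M=U-U$ is a subspace of $W$.

\begin{definition}
A \emph{standard core} is a constraint language over $D=U$ or $D=U\cup\{0\}$ in which every orbit is pp-definable, and in which two tuples lie in the same orbit if and only if they have the same equations over $k$.
\end{definition}

In a standard core, every orbit contains a tuple whose span meets a given finite-dimensional subspace only in $0$. The \emph{support} $\supp(t)$ of a tuple is the set of its non-zero positions. We write $\lambda(S)=\sum_{j\in S}\lambda_j$. If $U$ is affine, then $\sigma(\lambda\cdot t)=\lambda(\supp(t))$ for all tuples $t$ over $D$.

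\begin{lemma}\label{lem:eq}
Let $\Delta$ be a standard core.
\begin{enumerate}
\item For $\lambda\in k^n$, the relations $\{y\in U^n\mid\lambda\cdot y=0\}$ and $\{y\in U^n\mid\lambda\cdot y\neq0\}$ are in $\langle\Delta\rangle$.
\item Every $m$-ary polymorphism $f$ agrees on $U^m$ with a linear map $\hat f(w_1,\dots,w_m)=\sum_sf_s(w_s)$ from $W^m$ to $W$. For each non-zero $d\in M$, there is an $s$ with $f_s(d)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $U=W\setminus\{0\}$. Introduce variables $z_0,\dots,z_n$, and require $(z_{j-1},y_j,z_j)$ to lie in the orbit of $(a,b,a+\lambda_jb)$, where $a,b$ are linearly independent. This forces $z_n-z_0=\lambda\cdot y$, and it can be satisfied with any $z_0\notin\spn(y)$. Adding $z_0=z_n$ defines the first relation. Requiring instead that $z_0,z_n$ be linearly independent defines the second.

Suppose that $U$ is affine. If $\sum_j\lambda_j\neq0$, the two relations are $\varnothing$ and $U^n$. Otherwise, use one more variable $w$, and require $(z_{j-1},y_j,w,z_j)$ to lie in the orbit of $(a,b,c,a+\lambda_j(b-c))$, where $a,b,c\in U$ are linearly independent. Then argue as before.

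(2) By (1), $f$ preserves every linear dependence among elements of $U^m$, so $f|_{U^m}$ has a linear extension. Write $d=u-v$ with $u,v\in U$. As $f$ preserves the orbit of $(u,v)$, we have $\sum_sf_s(d)=f(u,\dots,u)-f(v,\dots,v)\neq0$.
\end{proof}

For a non-empty relation $R$, let $\Eq(R)=\bigcap_{t\in R}\Eq(t)$. These are the equations of the linear hull of $R$. A tuple $t\in R$ is \emph{generic} if $\Eq(t)=\Eq(R)$.

Let $\chi(0)=0$ and $\chi(u)=1$ for $u\in U$. We say that $\Delta$ \emph{realises} an $m$-ary Boolean operation $\beta$ if, for every finite $A\subseteq D$, some polymorphism $f$ satisfies
\[\chi(f(a_1,\dots,a_m))=\beta(\chi(a_1),\dots,\chi(a_m))\qquad\text{for all }a_1,\dots,a_m\in A.\]
The supports of the tuples of any $R\in\langle\Delta\rangle$ are then closed under $\beta$. Two properties determine the complexity of a standard core.

\begin{itemize}
\item[\Pgen] Every non-empty $R\in\langle\Delta\rangle$ with $R\subseteq U^n$ contains a generic tuple.
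\item[\Psupp] $\Delta$ realises $\vee$, $\wedge$, the ternary majority operation, or the ternary minority operation.
\end{itemize}

\section{Tractability}\label{sec:tract}

Throughout this section, $\Delta$ is a standard core that satisfies \Pgen{} and \Psupp. Section~\ref{sec:affine} adapts affine consistency to $\Delta$, and Section~\ref{sec:zero} uses it as a subroutine.

We write $X$ for the set of variables of an instance. A constraint is a pair $(C,R)$, where $C\subseteq X$ and $R\subseteq D^C$ is a union of orbits. We assume that every variable occurs in a constraint, and we identify $k^C$ with the vectors of $k^X$ that vanish outside $C$. Arities are bounded by a constant, so only finitely many relations occur, and all operations on them are table lookups.

\subsection{Affine consistency}\label{sec:affine}

Call a union of orbits $R$ \emph{Horn} if, for all $t,t'\in R$, some $t''\in R$ has $\Eq(t'')=\Eq(t)\cap\Eq(t')$. A non-empty Horn relation contains a generic tuple.

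Every orbit is Horn. So is every $R\in\langle\Delta\rangle$ that is contained in $U^n\cup\{(0,\dots,0)\}$. Indeed, if one of $t,t'$ is zero, take the other. Otherwise, apply \Pgen{} to the set of tuples in $R\cap U^n$ that satisfy $\Eq(t)\cap\Eq(t')$. This set is in $\langle\Delta\rangle$ by Lemma~\ref{lem:eq}.

Algorithm~\ref{alg:affine} is the algorithm of~\cite{JT}, with the current subspace represented by its space $N$ of equations.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Horn constraints over $X$, and a set $E\subseteq k^X$ of equations}
$N:=\spn(E)$\;
\Repeat{$N$ {\rm is unchanged}}{
\ForEach{{\rm constraint} $(C,R)$}{
$R[N]:=\{t\in R\mid N\cap k^C\subseteq\Eq(t)\}$\;
\lIf{$R[N]=\varnothing$}{\Return ``no''}
$N:=N+\Eq(R[N])$\;
}}
\Return some $z\in W^X$ with $\Eq(z)=N$
\caption{Affine consistency}\label{alg:affine}
\end{algorithm}

\begin{lemma}\label{lem:affine}
Algorithm~\ref{alg:affine} runs in polynomial time, and if it answers ``no'', then the input has no solution. If it returns $z$, then every solution satisfies $\Eq(z)$, and for each constraint $(C,R)$, the tuple $z|_C$ has the same equations as some tuple of $R$.

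Suppose further that $U$ is not affine, or that $\lambda(\supp(z))=0$ for all $\lambda\in E$. Then the input has a solution in $D^X$ whose equations are exactly $\Eq(z)$.
\end{lemma}

\begin{proof}
The space $N$ grows at most $|X|$ times, and each step is Gaussian elimination. By induction, every solution satisfies $N$ throughout. For $z$ we can take the images of the unit vectors under an embedding of $k^X/N$ into $W$. At termination, a generic tuple $t$ of the Horn relation $R[N]$ has $\Eq(t)=N\cap k^C=\Eq(z|_C)$.

If $U$ is not affine, it follows that $z$ is a solution. Suppose that $U$ is affine. Every $\lambda\in N\cap k^C$ is an equation of a tuple over $D$ with the same support as $z|_C$, so $\lambda(\supp(z))=0$. These equations, together with $E$, span $N$. Hence some linear form on $\spn(z)$ takes the value $1$ on all non-zero entries of $z$. Embed $\spn(z)$ into $W$ so that this form becomes the restriction of $\sigma$. The image of $z$ is the required solution.
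\end{proof}

\subsection{Variables that may vanish}\label{sec:zero}

Affine consistency alone does not solve CSP$(\Delta)$.

\begin{example}
Let $k=\mathbb F_2$ and $D=W$. Let $\Delta$ consist of the $\GL(W)$-orbits of arity at most three, the relation $\{(x,y,z)\in U^3\mid x+y=z\}\cup\{(0,0,0)\}$, and the relation $Q$ of all triples with support of even size. The proof of Lemma~\ref{lem:eq} shows that $\Delta$ is a standard core. Take an injective linear map $\iota\colon W^3\to W$. Put $f(a)=\iota(a)$ if $|\supp(a)|$ is odd, and $f(a)=0$ otherwise. This polymorphism witnesses \Pgen{} and \Psupp, but $Q$ has no generic tuple.
\end{example}

Fix one of the four operations in \Psupp{} that $\Delta$ realises, and call it $\beta$. Let $R\in\langle\Delta\rangle$ be non-empty and $n$-ary. We write $R_S$ for the set of tuples in $R$ with support $S$; this relation is in $\langle\Delta\rangle$. If $\beta=\vee$, we call the largest support in $R$ \emph{admissible}. If $\beta=\wedge$, we call the smallest one admissible. In the other two cases, all supports of tuples in $R$ are admissible.

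The first step is to show that equations of $R_S$ persist when other variables vanish or stop vanishing.

\begin{lemma}\label{lem:transfer}
If $S$ is admissible, then $\Eq(R_S)\cap k^S\subseteq\Eq(R)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Eq(R_S)\cap k^S$ and $g\in R_S$, and suppose that $\lambda\cdot t\neq0$ for some $t\in R$. Choose $t'\equiv t$ with $\spn(t')\cap\spn(t)=\{0\}$. Then $d=\lambda\cdot(t'-t)$ is a non-zero element of $M$.

Let $f$ be an $m$-ary polymorphism that acts as $\beta$ on the entries of $g,t,t'$. Since $\beta$ is symmetric, Lemma~\ref{lem:eq} lets us assume that $f_m(d)\neq0$. Define
\[
(r,r')=\begin{cases}
(f(g,t),\,f(g,t'))&\text{if $\beta$ is $\vee$ or $\wedge$,}\\
(f(g,g,t),\,f(g,g,t'))&\text{if $\beta$ is majority,}\\
(f(g,t,t),\,f(g,t,t'))&\text{if $\beta$ is minority.}
\end{cases}
\]
In each case $r,r'\in R_S$. For $j\in S$ we have $r'_j-r_j=f_m(t'_j-t_j)$. Indeed, if $t_j=0$, then both sides vanish, and otherwise all arguments of $f$ lie in $U$. Therefore $0=\lambda\cdot(r'-r)=f_m(d)$, a contradiction.
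\end{proof}

Put two positions $i,j$ of $R$ in the same \emph{block} if $t_i=0\Leftrightarrow t_j=0$ for all $t\in R$. Let $B_0$ be the set of positions that are always zero, and $B_1$ the set of those that are never zero. The blocks other than $B_0$ and $B_1$ are \emph{proper}. The projection of $R$ to any block is Horn.

The \emph{relaxation} $\tilde R\supseteq R$ is the conjunction of the projections of $R$ to its blocks and, if $\beta=\vee$, of the equations $\Eq(R)$.

\begin{lemma}\label{lem:relax}
The relaxation has the following properties.
\begin{enumerate}
\item If $S$ is admissible, then $\Eq(R)\cap k^S\subseteq\Eq(\tilde R)$.
\item If $\beta=\vee$ and $U$ is affine, then $\lambda(B)=0$ for all $\lambda\in\Eq(R)$ and all blocks $B\neq B_0$.
\item $\tilde R\in\langle\Delta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a non-zero $\lambda\in\Eq(R)$ \emph{minimal} if its support is minimal under inclusion. The minimal equations span $\Eq(R)$. An equation of $R$ that is supported within one block holds in $\tilde R$.

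(1) For $\beta=\vee$ this holds by definition, and for $\beta=\wedge$ it holds because $S=B_1$. In the remaining cases, suppose that the support $T$ of a minimal equation $\lambda$ meets two blocks. Then some tuple of $R$ has a support $S'$ with $\varnothing\neq T\cap S'\neq T$. The restriction of $\lambda$ to $T\cap S'$ is an equation of $R_{S'}$, and hence of $R$ by Lemma~\ref{lem:transfer}. This contradicts minimality. So every minimal equation holds in $\tilde R$.

\smallskip

Claim (3) is clear if $\beta\neq\vee$, so assume from now on that $\beta=\vee$. For $t\in R$, let $Z(t)=\{j\notin B_0\mid t_j=0\}$. We use the following observation about elements $c_1,\dots,c_n$ of an abelian group.
\begin{equation}\label{eq:blocks}
\text{If $\textstyle\sum_{j\in Z(t)}c_j=0$ for all $t\in R$, then $\textstyle\sum_{j\in B}c_j=0$ for all proper blocks $B$.}
\end{equation}
The sets $Z(t)$ are closed under intersection, so there is a least one, $Z_B$, that contains $B$. It is the union of $B$ and of proper blocks $B'$ with $Z_{B'}\subsetneq Z_B$. Thus \eqref{eq:blocks} follows by induction on $|Z_B|$.

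(2) We have $\lambda(\supp(t))=0$ for all $t\in R$, and the largest support is the complement of $B_0$. Hence $\lambda(Z(t))=0$ for all $t\in R$. Now \eqref{eq:blocks} gives the claim for proper blocks, and subtraction gives it for $B_1$.

(3) If every minimal equation is supported within one block, then $\tilde R$ is a conjunction of projections of $R$. Otherwise, let $\lambda$ be a minimal equation whose support $T$ meets two blocks. Minimality gives $T\cap B_0=\varnothing$. Choose $t^*\in R$ such that $T_0=T\cap Z(t^*)$ is a non-empty proper subset of $T$.

By \Pgen{} and Lemma~\ref{lem:transfer}, applied to the largest support, $R$ has a generic tuple $g$. By minimality of $\lambda$, the tuple $g|_{T_0}$ is linearly independent. So every linearly independent tuple in $U^{T_0}$ extends to a tuple of $R$ in the orbit of $g$.

Let $f$ be any $m$-ary polymorphism, and put $\gamma(a)=f(a)-\hat f(a)$ for $a\in D^m$. The function $\gamma$ vanishes on $U^m$ and at $(0,\dots,0)$. For $r^1,\dots,r^m\in\tilde R$, write $a_j=(r^1_j,\dots,r^m_j)$. Since $\hat f$ is linear, every $\mu\in\Eq(R)$ satisfies
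\begin{equation}\label{eq:gamma}
\mu\cdot f(r^1,\dots,r^m)=\sum_j\mu_j\gamma(a_j).
\end{equation}
The left-hand side is zero if all $r^s$ lie in $R$.

Fix $I\subseteq\{1,\dots,m\}$. Take $r^s\equiv g$ for $s\in I$ and $r^s=t^*$ for $s\notin I$. With $\mu=\lambda$, we get $\sum_{j\in T_0}\lambda_j\gamma(a_j)=0$. This holds for all families $(a_j)_{j\in T_0}$ of tuples with support $I$ that are linearly independent in each coordinate $s\in I$. Any two tuples $a,a'$ with support $I$ can be placed at one position of $T_0$ and completed to such families by the same further tuples. Hence $\gamma(a)=\gamma(a')$. Denote this common value by $\kappa_I$.

Now let $\mu\in\Eq(R)$ and $t\in R$ be arbitrary. Taking $r^s=g$ for $s\in I$ and $r^s=t$ for $s\notin I$ gives $\mu(Z(t))\kappa_I=0$. By \eqref{eq:blocks}, $\mu(B)\kappa_I=0$ for every proper block $B$ and every $I$.

Finally, let $r^1,\dots,r^m\in\tilde R$ be arbitrary. The tuples $a_j$ with $j$ in a block $B$ have a common support $I_B$. So the right-hand side of \eqref{eq:gamma} is $\sum_B\mu(B)\kappa_{I_B}$. The terms for proper blocks vanish, and so do those for $B_0$ and $B_1$, where $\kappa_{I_B}=0$. As $f$ also preserves the projections of $R$, it preserves $\tilde R$. Theorem~\ref{thm:cores}(1) finishes the proof.
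\end{proof}

For an instance $\Phi$, let $\tilde\Phi$ be obtained by relaxing every relation.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $\Phi$ of CSP$(\Delta)$}
\Repeat{$\Phi$ {\rm is unchanged}}{
\lIf{{\rm some relation of $\Phi$ is empty}}{\Return ``no''}
$\Psi:=\tilde\Phi$\;
\ForEach{{\rm constraint $(C,R)$ of $\Phi$ and orbit $P\subseteq R$}}{
\lIf{{\rm Algorithm~\ref{alg:affine} rejects $\Psi\wedge(C,P)$}}{$R:=R\setminus P$}
}}
\Return whether there is an $S\subseteq X$ with $R_{S\cap C}\neq\varnothing$ for all constraints $(C,R)$
\caption{Affine consistency with supports}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:tract}
If a standard core $\Delta$ satisfies \Pgen{} and \Psupp, then Algorithm~\ref{alg:main} solves CSP$(\Delta)$ in polynomial time.
\end{theorem}

\begin{proof}
We show inductively that all relations of $\Phi$ stay in $\langle\Delta\rangle$. The instance $\Psi$ consists of Horn constraints and equations, and so does $\Psi\wedge(C,P)$. Suppose that Algorithm~\ref{alg:affine} returns $z$ on one of these. Within each constraint of $\Phi$, the support of $z$ is then a union of blocks other than $B_0$. By Lemma~\ref{lem:relax}(2), the last part of Lemma~\ref{lem:affine} applies. So Algorithm~\ref{alg:affine} decides these instances correctly.

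One round therefore intersects each relation with the corresponding projection of the solution set of $\Psi$. The result is in $\langle\Delta\rangle$ by Lemma~\ref{lem:relax}(3), and the solutions of $\Phi$ do not change. Each constraint loses only a bounded number of orbits, so there are linearly many rounds. The last line is a Boolean CSP whose relations are closed under $\beta$, and this is solvable in polynomial time~\cite{Schaefer}.

If $\Phi$ has a solution, then its support shows that the algorithm accepts. Conversely, suppose that the algorithm accepts, and consider the final instance $\Phi$. Every tuple of every constraint extends to a solution of $\tilde\Phi$. By Lemma~\ref{lem:affine}, $\tilde\Phi$ has a solution $z$ whose equations hold in all its solutions. Hence
\begin{equation}\label{eq:sandwich}
\Eq(\tilde R)\subseteq\Eq(z|_C)\subseteq\Eq(R)\qquad\text{for every constraint }(C,R).
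\end{equation}

We can choose $S\subseteq X$ so that $S\cap C$ is admissible for every constraint. For majority and minority, the last line of the algorithm provides $S$. For $\vee$, take the variables that are non-zero in some solution of $\tilde\Phi$. For $\wedge$, take those that are non-zero in all of them. These choices work because $R$ and $\tilde R$ have the same sets $B_0$ and $B_1$.

Let $z^S$ agree with $z$ on $S$ and be zero elsewhere. Fix a constraint $(C,R)$. By \Pgen, the relation $R_{S\cap C}$ has a generic tuple $g$. On the subspace $k^{S\cap C}$, the spaces $\Eq(g)$ and $\Eq(R)$ agree by Lemma~\ref{lem:transfer}. On the same subspace, $\Eq(R)$ and $\Eq(z|_C)$ agree by Lemma~\ref{lem:relax}(1) and \eqref{eq:sandwich}. Both $g$ and $z^S|_C$ vanish outside $S$, so they have the same equations. Thus $z^S|_C\in R$, and $z^S$ is a solution.
\end{proof}

\section{NP-hardness}\label{sec:hard}

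We show that the failure of each of our three properties implies NP-hardness. The first lemma concerns the core of a reduct, with the notation of Section~\ref{sec:geom}. It plays the part that bounded non-constant unary relations play in~\cite{JT}: a finite choice between two completions is enough to encode a Boolean variable.

\begin{lemma}\label{lem:circ}
Let $\Delta$ be the infinite core of a reduct of $V$. If $\Delta$ violates \Pcirc, then CSP$(\Delta)$ is NP-hard.
\end{lemma}

\begin{proof}
Let $P$ be an orbit of circuits of length $n\geq3$ that contains two tuples differing only in the last entry. After applying an automorphism, their common entries are linearly independent. So $P$ has two equations $\lambda,\lambda'$ that are not proportional. Permute the positions so that $\lambda_1/\lambda'_1\neq\lambda_2/\lambda'_2$.

Choose linearly independent $x_1,x_2,x_4,\dots,x_n\in V$, and let $y$ and $y'$ be the values of $x_3$ that solve the two equations. Then $y,y',x_4,\dots,x_n$ are linearly independent. Put $a=h(x_1)$, $b=h(x_2)$ and $B=h(x_4,\dots,x_n)$. The set
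\[Y=\{c\mid(a,b,c,B)\in P\}\subseteq\acl(a,b,B)\setminus\acl(B)\]
contains the pair $h(y),h(y')$, which is free over $B$. Write $c\sim c'$ if $\acl(c,B)=\acl(c',B)$. Thus $Y$ has at least two $\sim$-classes.

Choose $(a',b')$ free over $(a,b,B)$, and define $Y'$ from $a',b',B$ in the same way. Expand $\Delta$ by all $\{c\}$ with $c\in F=\acl(a,b,a',b',B)$, and let $f$ be an $m$-ary polymorphism of the expansion. It preserves $Y$ and $Y'$. Call a coordinate $p$ \emph{active} for $Y$ if there are $u,v\in Y^m$ that differ only at $p$ and satisfy $f(u)\not\sim f(v)$. Since $f(c,\dots,c)=c$ for $c\in Y$, some coordinate is active for $Y$. The same holds for $Y'$.

\smallskip
\emph{Claim.} If $p$ is active for $Y$, $w_p=a$, and $w_s\notin\acl(a,b,B)$ for all $s\neq p$, then $f(w)\in\acl(a,b,B)$.
\smallskip

Let $u,v$ witness that $p$ is active. For $s\neq p$, the tuple $(w_s,u_s,B)$ is free, so there is a $w'_s$ with $(w_s,w'_s,u_s,B)\in P$. Put $w'_p=b$. Applying $f$ shows that $(f(w),f(w'),f(u),B)$ and $(f(w),f(w'),f(v),B)$ are in $P$. The pair $f(u),f(v)$ is free over $B$ and lies in $\acl(f(w),f(w'),B)$. By exchange, $f(w)\in\acl(f(u),f(v),B)\subseteq\acl(a,b,B)$. This proves the claim, and the same argument applies to $Y'$.

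Suppose that $p$ is active for $Y$ and that $p'\neq p$ is active for $Y'$. Take $w$ with $w_p=a$, $w_{p'}=a'$, and all other entries outside $F$. By the claim,
\[f(w)\in\acl(a,b,B)\cap\acl(a',b',B)=\acl(B).\]
But every $(w_s,B)$ is free, and $f$ preserves the orbit of free tuples. This is a contradiction.

So exactly one coordinate $p$ is active for $Y$, and $f(u)\sim f(u_p,\dots,u_p)=u_p$ for all $u\in Y^m$. Fix a $\sim$-class $Y_0$ of $Y$. All polymorphisms of the expansion preserve the set of triples in $Y^3$ with one or two entries in $Y_0$. The CSP of this relation is Not-All-Equal 3SAT, which is NP-hard~\cite{Schaefer}. Theorem~\ref{thm:cores} completes the proof.
\end{proof}

The next reduction follows the pattern of the hardness proofs for non-Horn relations in~\cite{BJO}.

\begin{lemma}\label{lem:gen}
If a standard core $\Delta$ violates \Pgen, then CSP$(\Delta)$ is NP-hard.
\end{lemma}

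\begin{proof}
Let $R\in\langle\Delta\rangle$ be a non-empty subset of $U^n$ without a generic tuple. Choose a minimal set of equations $\lambda^1,\dots,\lambda^r\notin\Eq(R)$ such that each tuple of $R$ satisfies one of them. Then $r\geq2$. Let $R'$ consist of the tuples of $R$ that violate all of $\lambda^3,\dots,\lambda^r$. By Lemma~\ref{lem:eq}, $R'\in\langle\Delta\rangle$. Every tuple of $R'$ satisfies $\lambda^1$ or $\lambda^2$. By minimality, for each of these two equations, some tuple of $R'$ satisfies only that one.

We reduce from 3SAT with three distinct variables per clause. For each Boolean variable $v$, introduce a fresh tuple $y_v$ constrained by $R'$. Write $d_v=\lambda^1\cdot y_v$ and $d_{\neg v}=\lambda^2\cdot y_v$. For each clause $l_1\vee l_2\vee l_3$, impose $d_{l_1}+d_{l_2}+d_{l_3}\neq0$, using Lemma~\ref{lem:eq}.

In a solution, at most one of $d_v,d_{\neg v}$ is non-zero. Making $v$ true when $d_v\neq0$, and false otherwise, therefore satisfies every clause. Conversely, given a satisfying assignment, choose each $y_v$ so that $d_l\neq0$ exactly for the true literal $l$. Choose these tuples with independent spans. Then no cancellation occurs, and all constraints hold.
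\end{proof}

The last lemma uses local interpolation, a familiar technique for $\omega$-categorical CSPs~\cite{BK}.

\begin{lemma}\label{lem:supp}
If a standard core $\Delta$ violates \Psupp, then CSP$(\Delta)$ is NP-hard.
\end{lemma}

\begin{proof}
If $0\notin D$, then $\Delta$ realises $\vee$. So $0\in D$. Note that polymorphisms preserve $\{0\}$ and $U$. We first show that
\begin{equation}\label{eq:dual}
\chi(f(a,0))\neq\chi(f(0,b))\quad\text{for all binary polymorphisms $f$ and all $a,b\in U$.}
\end{equation}
Suppose that both sides equal $\varepsilon$ for some $f,a,b$. Let $Q$ be a finite set of pairs, each with exactly one zero entry. We find a binary polymorphism $g$ with $\chi(g(q))=\varepsilon$ for all $q\in Q$, by induction on $|Q|$.

If $|Q|\leq1$, a projection works. Otherwise, take distinct $q,q'\in Q$, and let $g$ and $g'$ work for $Q\setminus\{q\}$ and $Q\setminus\{q'\}$, respectively. If neither works for $Q$, then the values of $(g,g')$ at $q$ and $q'$ are $(a',0)$ and $(0,b')$ in some order, with $a',b'\in U$. Take automorphisms with $\alpha(a')=a$ and $\alpha'(b')=b$. Then $f(\alpha\circ g,\alpha'\circ g')$ works for $Q$. Thus $\Delta$ realises $\vee$ if $\varepsilon=1$, and $\wedge$ if $\varepsilon=0$. This contradicts our assumption and proves \eqref{eq:dual}.

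Let $p$ be an $m$-ary polymorphism, and let $u,v\in D^m$ have complementary supports. Fix $a\in U$, and choose automorphisms $\alpha_s$ that map $a$ to the non-zero one of $u_s,v_s$. Define $f(x,y)$ by substituting $\alpha_s(x)$ into $p$ at the positions $s\in\supp(u)$, and $\alpha_s(y)$ at the others. Then $f(a,0)=p(u)$ and $f(0,a)=p(v)$. By \eqref{eq:dual}, $\chi(p(u))\neq\chi(p(v))$. Keeping $v$ fixed, we see that $\chi(p(u))$ depends only on $\supp(u)$.

The polymorphisms therefore induce a clone of idempotent operations on $\{0,1\}$. By Post's classification~\cite{Post}, such a clone contains $\vee$, $\wedge$, majority or minority unless it consists of projections. So it consists of projections. The set of triples with one or two non-zero entries is then preserved by all polymorphisms. It is pp-definable by Theorem~\ref{thm:cores}(1), and its CSP is Not-All-Equal 3SAT.
\end{proof}

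\section{Reducts of vector spaces}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $\Gamma$ be a reduct of $V$ with core $\Delta$. We distinguish two cases.

\subsection{Finite and trivial cores}\label{sec:trivial}

Suppose that $\Delta$ is infinite and trivial. By Lemma~\ref{lem:trace}, it is strongly minimal, and $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all non-empty $A$. Every strongly minimal structure with this property is monadically stable. This follows from Laskowski's theorem that weakly minimal trivial theories are mutually algebraic, and remain so under expansions by unary predicates~\cite{Laskowski}. Hence Theorem~\ref{thm:known} applies whenever $\Delta$ is finite or trivial.

\subsection{Non-trivial cores}

It remains to recover a vector space from a long circuit. The construction of the group below is an elementary instance of the group configuration argument from stability theory.

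\begin{lemma}\label{lem:normal}
If $\Delta$ is infinite, non-trivial, and satisfies \Pcirc, then it is isomorphic to a standard core over a subfield $k$ of $K$.
\end{lemma}

\begin{proof}
Fix an orbit $P$ of long circuits, of length $n+1$. Writing an equation of $P$ in solved form gives $\lambda\in K^n$, without zero entries, such that
\begin{equation}\label{eq:P}
h(x_1,\dots,x_n,\lambda\cdot x)\in P\qquad\text{for all linearly independent }x\in V^n.
\end{equation}

\emph{Step 1: $h$ is injective on $V\setminus\{0\}$.} Suppose that $h(x)=h(x')$ for distinct non-zero $x,x'$. Choose $x_2,\dots,x_n$ linearly independent over $\spn(x,x')$. Put $y=\lambda\cdot(x,x_2,\dots,x_n)$ and $y'=\lambda\cdot(x',x_2,\dots,x_n)$. By \eqref{eq:P} and \Pcirc, $h(y)=h(y')$. But $y,y'$ are linearly independent, so their images form a free pair. This is a contradiction.

\medskip
\emph{Step 2: if $a$ is a free tuple and $b\in O\cap\acl(a)$, then $b$ is the only element of its orbit over $a$.} A minimal subtuple of $a$ whose closure contains $b$ forms a circuit with $b$. If this circuit is long, we are done by \Pcirc. So we may assume that $a$ is a single element and that $\acl(a)=\acl(b)$.

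Let $(a,b)\equiv(a,b')$. Choose $c=(c_2,\dots,c_n)$ free over $a$, and $z$ with $(b,c,z)\in P$. As $c$ is free over $\acl(a)$, some automorphism maps $(a,b,c)$ to $(a,b',c)$. Let $z'$ be the image of $z$. Then $(a,c,z)$ and $(a,c,z')$ are long circuits in the same orbit, so $z=z'$. Now $(b,c,z)$ and $(b',c,z)$ are both in $P$, so $b=b'$.

\medskip
\emph{Step 3: a copy of $\Delta$.} Fix linearly independent $a_1,a_2,\ldots\in D$. We have $0\notin O\cap\acl(a_1,\dots,a_m)$. Indeed, if $0\in O$, then $(0,a_1,\dots,a_m)$ is free by Lemma~\ref{lem:trace}. Hence
\[O\cap\acl(a_1,\dots,a_m)=\{\mu\cdot(a_1,\dots,a_m)\mid\mu\in L_m\}\]
for a set $L_m\subseteq K^m\setminus\{0\}$. Apply Lemma~\ref{lem:trace} to a tuple that lists this set. For every linearly independent $x\in V^m$, we find that $h$ maps $\{\mu\cdot x\mid\mu\in L_m\}$ onto $O\cap\acl(h(x))$. With Step~1, we get for all non-zero $y\in V$ that
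\begin{equation}\label{eq:L}
h(y)\in\acl(h(x))\iff y=\mu\cdot x\text{ for some }\mu\in L_m.
\end{equation}

Fix a basis $e_1,e_2,\dots$ of $V$. Put
\[H=\acl(h(e_1),h(e_2),\dots)\qquad\text{and}\qquad U=\{y\neq0\mid h(y)\in H\}.\]
Let $D'=U$ if $D=O$, and $D'=U\cup\{0\}$ otherwise. Then $h$ maps $D'$ bijectively onto $H$, which is an elementary substructure isomorphic to $\Delta$. Let $\Delta'$ be the resulting copy of $\Delta$ on $D'$.

By \eqref{eq:L}, the linear map $e_j\mapsto a_j$ sends $D'$ into $D$. So every tuple over $D'$ has the same equations as a tuple over $D$, and Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:same}
\text{tuples over $D'$ with the same equations lie in the same orbit of $\Delta'$.}
\end{equation}

\emph{Step 4: the shape of $U$.} Let $u,v,w\in U$ and $t=u-v+w\neq0$. We show that $t\in U$. Take distinct basis vectors $z_2,\dots,z_n$ that do not occur in $u,v,w$. Put
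\[\ell(x,y)=\lambda\cdot(x,y,z_3,\dots,z_n)\qquad\text{and}\qquad z'=z_2+\lambda_2^{-1}\lambda_1(u-v).\]
Then $\ell(u,z_2)=\ell(v,z')$ and $\ell(w,z')=\ell(t,z_2)$. Each of these four expressions gives a circuit by \eqref{eq:P}, and each entry of a circuit is algebraic over the others. As $H$ is algebraically closed, we obtain in turn that $\ell(u,z_2)$, $z'$, $\ell(w,z')$ and $t$ lie in $U$.

Let $M=U-U$. We have just shown that $U+M\subseteq U\cup\{0\}$. Given $d,d'\in M$, choose $w\in U$ such that $w+d$ and $w+d+d'$ are non-zero. Both then lie in $U$, so $d+d'\in M$. Thus $M$ is an additive group, and $U=(e_1+M)\setminus\{0\}$.

The set $k=\{\nu\in K\mid\nu M\subseteq M\}$ is a subring of the finite field $K$, and hence a subfield. Let $\mu\in L_m$ and $d\in M$. Take a tuple $z$ of $m$ distinct basis vectors that do not occur in $d$. Both $z$ and the tuple obtained by adding $d$ to its $j$th entry are linearly independent tuples over $U$. By \eqref{eq:L}, $\mu\cdot z$ and $\mu\cdot z+\mu_jd$ lie in $U$. So $\mu_jd\in M$, which shows that $L_m\subseteq k^m$.

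It follows that $U$ is contained in the $k$-span $W$ of the basis. Now $M$ is a $k$-subspace of $W$ that contains all $e_i-e_j$. So $M=W$ or $M=\ker\sigma$, where $\sigma$ is the sum of the coordinates. Accordingly, $U=W\setminus\{0\}$ or $U=\{w\in W\mid\sigma(w)=1\}$.

\medskip
\emph{Step 5: the orbits.} We work in $\Delta'$. For tuples over $W$, the equations over $k$ and those over $K$ determine each other. By \eqref{eq:same}, it remains to show that tuples in the same orbit have the same equations. As in Lemma~\ref{lem:trace}, \eqref{eq:same} also gives $\acl(A)\subseteq\spn(A)$.

Let $x\in U^m$ be linearly independent, and let $y=\mu\cdot x\in U$ with $\mu\in k^m$. We claim that $y\in\acl(x)$. By Step~4 and \eqref{eq:same}, we may assume that $x=(e_1,\dots,e_m)$. Let $j$ be least with $y\in\acl(e_1,\dots,e_j)$. If $j>m$, then exchange gives $e_j\in\acl(e_1,\dots,e_{j-1},y)\subseteq\spn(e_1,\dots,e_{j-1})$, which is false. This proves the claim. In particular, a tuple over $U$ is free if and only if it is linearly independent.

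Now let $t\equiv t'$. The two tuples have the same support, since $\{0\}$ is an orbit if $0\in D'$. Let $x$ be a maximal linearly independent subtuple of $t$. The corresponding subtuple $x'$ of $t'$ is linearly independent as well. If $t_j=\mu\cdot x\neq0$, then $\mu\cdot x'\in U$ by Step~4, and
\[(x',t'_j)\equiv(x,t_j)\equiv(x',\mu\cdot x')\]
by \eqref{eq:same}. Step~2 gives $t'_j=\mu\cdot x'$. Hence $\Eq(t)=\Eq(t')$, and $\Delta'$ is a standard core.
\end{proof}

\begin{theorem}\label{thm:nontrivial}
Let $\Gamma$ be a reduct of $V$ whose core $\Delta$ is infinite and non-trivial. The problem CSP$(\Gamma)$ is in P if $\Delta$ is isomorphic to a standard core that satisfies \Pgen{} and \Psupp. Otherwise, it is NP-complete.
\end{theorem}

\begin{proof}
Tractability is Theorem~\ref{thm:tract}. Suppose that $\Delta$ is not of this form. If it violates \Pcirc, then Lemma~\ref{lem:circ} gives NP-hardness. If it satisfies \Pcirc, then Lemma~\ref{lem:normal} shows that it is isomorphic to a standard core. This core violates \Pgen{} or \Psupp, so Lemma~\ref{lem:gen} or Lemma~\ref{lem:supp} applies. Membership in NP was noted in the introduction.
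\end{proof}

Theorem~\ref{thm:main} follows from Section~\ref{sec:trivial} and Theorem~\ref{thm:nontrivial}.

\section{Affine and projective spaces}\label{sec:spaces}

The classification carries over to the geometries associated with $V$.

\begin{corollary}
The problem CSP$(\Gamma)$ is in P or NP-complete if $\Gamma$ is a finite set of relations of one of the following kinds:
\begin{enumerate}
\item relations on the affine space $V$ that are invariant under all affine bijections;
\item relations on the projective space of $V$ that are invariant under $\mathrm{PGL}(V)$;
\item relations that are first-order definable, without parameters, in the additive group of a fixed infinite field of positive characteristic.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $\Gamma$ is a reduct of $V$. In case (2), take the preimages of the relations under the map that sends a non-zero vector to its projective point. They form a reduct of $V$ with the same CSP. In case (3), the group is an infinite vector space over a prime field. It is elementarily equivalent to the countable one, so the same definitions yield the same CSP.
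\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Generalisations}

A natural goal is a dichotomy for all $\omega$-stable $\omega$-categorical structures. Theorem~\ref{thm:main} covers the reducts of the affine and projective geometries from which such structures are assembled, but it says nothing about how they are assembled. Even structures interpretable in a pure set are not yet classified; see~\cite{BB} for the primitive case.

A smaller step is to allow parameters from $V$ in the definitions. The core is then still finite or strongly minimal, but it may have several algebraic elements. Our argument does not cover this case. Lemma~\ref{lem:supp} uses that a variable is either zero or lies in one infinite orbit, and Step~1 of Lemma~\ref{lem:normal} uses that $h$ maps every linearly independent pair to a free pair.

\subsection{The metaproblem}

A reduct can be given by listing the equation spaces of the tuples in its relations. One may then ask for an algorithm that decides which side of the dichotomy it lies on. Our proof does not provide one, since it does not compute the core, and since \Pgen{} refers to relations of unbounded arity. We do not know whether this problem is decidable.

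\end{document}
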